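\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\Hd{\mathcal{H}^{d-1}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}

\title{Nodal Sets and Finite Differences\\ in Elliptic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin and Shen that nodal sets of solutions of
$\Div(A(x/\e)\nabla u_\e)=0$, with $A$ periodic and Lipschitz, obey a measure bound
independent of $\e$. The proof counts sign changes of $u_\e$ on a lattice of periods by
Rolle's theorem for sequences. It uses no correctors, convergence rates, singular sets
or iteration over scales.
\end{abstract}

\section{\bf Introduction}

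The purpose of this paper is to give an elementary proof of the uniform estimate for nodal
sets in periodic homogenization. The operators in question are
\begin{equation}\label{operator}
\mathcal{L}_\e=-\Div\big(A(x/\e)\nabla\big),\qquad \e>0,
\end{equation}
in $\R^d$, $d\ge 2$. (If $d=1$, a nonzero solution vanishes at most once.)
All coefficient matrices are real and symmetric, and three hypotheses will appear,
with fixed constants $\lambda\in(0,1]$ and $M>0$:
\begin{itemize}
\item (ellipticity)
\begin{equation}\label{ell}
\lambda|\xi|^2\le\langle A(y)\xi,\xi\rangle\le|\xi|^2,\qquad y,\xi\in\R^d;
\end{equation}
\item (periodicity)
\begin{equation}\label{per}
A(y+z)=A(y),\qquad y\in\R^d,\ z\in\Z^d;
\end{equation}
\item (Lipschitz continuity)
\begin{equation}\label{lip}
|A(x)-A(y)|\le M|x-y|,\qquad x,y\in\R^d.
\end{equation}
\end{itemize}
We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $Z(u)=\{u=0\}$.

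\begin{thm}\label{main}
Let $A$ satisfy \eqref{ell}, \eqref{per} and \eqref{lip}, and let $N>1$.
If $u_\e\in H^1(B_2)$ is a nonzero weak solution of $\mathcal{L}_\e(u_\e)=0$ in $B_2$ with
\begin{equation}\label{hyp}
\fint_{B_2}|u_\e|^2\,dx\le N\fint_{B_{\sqrt\lambda}}|u_\e|^2\,dx,
\end{equation}
then
\begin{equation}\label{concl}
\Hd\big(Z(u_\e)\cap B_1\big)\le C(N),
\end{equation}
with a constant determined by $d$, $\lambda$, $M$ and $N$.
\end{thm}

For $\e=1$ this is a classical result of Han and Lin \cite{HL}; see also \cite{HS,GL}.
The point is the uniformity in $\e$, which is due to Lin and Shen
\cite[Theorem 1.1]{LS}, who state \eqref{concl} for the smaller ball $B_{\sqrt\lambda/4}$.
Their proof has three parts. A doubling inequality is carried from scale $1$ down to scale
$\e$. Solutions are approximated in $L^\infty$, with the sharp error $O(\e)$, by solutions of
the homogenized equation; this rests on asymptotics of Green functions and uniform Rellich
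estimates. Finally, the singular sets of the approximations are covered by small balls,
in which the construction is repeated. Kenig, Zhu and Zhuge \cite{KZZ} made this scheme
quantitative and obtained an explicit $C(N)$. Successive approximation over many scales
also underlies the later work on critical and singular sets \cite{LS2,Chen}.

The proof below needs none of these three parts, and the homogenized operator never appears.
It quotes only the interior estimates of Caccioppoli and De Giorgi--Nash--Moser and,
as \cite{LS} does, the classical case $\e=1$. Our constant, like that of \cite{LS},
is not explicit.

There are two ingredients, both expressed through the difference operator
$$
D_hf(x)=f(x+h)-f(x).
$$
The first says that, for small $\e$, differences of some fixed order along $d$ independent
periods are locally constant up to a factor of $2$.

\begin{thm}\label{thm-diff}
Let $A_n$ satisfy \eqref{ell} and \eqref{per}, and let $\e_n\to0$. Let $u_n$ be weak solutions of
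$\Div(A_n(x/\e_n)\nabla u_n)=0$ in $B_2$ that converge locally uniformly to $u\not\equiv0$,
and let $x_0\in B_2$ be a zero of $u$. Then there are an integer $k\ge1$, linearly independent
vectors $z_1,\dots,z_d\in\Z^d$, nonzero numbers $a_1,\dots,a_d$ and a ball
$B(x_0,\rho)\subset B_2$ such that, for all large $n$,
\begin{equation}\label{pinch-n}
1\le\frac{D^k_{\e_nz_i}u_n}{a_i\,\e_n^k}\le2\quad\text{in }B(x_0,\rho),\qquad i=1,\dots,d.
\end{equation}
\end{thm}

The reason is that a difference of a solution along a period is again a solution.
This fact was used by Moser and Struwe \cite{MS} for Liouville theorems. The consequence
we draw from it, Lemma \ref{lem-limit}, is a soft version of the large-scale analyticity
of Armstrong, Kuusi and Smart \cite{AKS}, and we prove it directly.

The second ingredient turns such a two-sided bound into a nodal estimate.
It does not involve periodicity.

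\begin{thm}\label{thm-count}
Let $A$ satisfy \eqref{ell} and \eqref{lip}, and let $w$ be a weak solution of
$\Div(A\nabla w)=0$ in $B_{2L}$. Suppose that, for an integer $k\ge1$ and nonzero numbers
$b_1,\dots,b_d$,
\begin{equation}\label{pinch}
1\le\frac{D^k_{e_i}w(y)}{b_i}\le2\quad\text{whenever }y,\ y+ke_i\in B_{2L},\qquad i=1,\dots,d,
\end{equation}
where $e_1,\dots,e_d$ is the standard basis. If $L\ge L_0$, then
\begin{equation}\label{count}
\Hd\big(Z(w)\cap B_L\big)\le CL^{d-1}.
\end{equation}
Here $L_0$ and $C$ are determined by $d$, $\lambda$, $M$ and $k$.
\end{thm}

By \eqref{pinch}, $w$ changes sign at most $k$ times along each row of $\Z^d$.
The same bound gives a doubling inequality by extrapolation. Harnack's inequality then places
every zero of $w$ at a bounded distance from one of these $O(L^{d-1})$ sign changes.

The model for this argument is the treatment of smooth functions of finite vanishing order,
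whose zeros are counted on lines in $d$ well-chosen directions; see B\"ar \cite{Bar} and
Beck, Becker-Kahn and Hanin \cite{BBH}. Combining doubling with Harnack's inequality to find
both signs near a zero is also a familiar device; see e.g.\ \cite{LM}. The final step,
an application of the classical estimate on balls of the size of a period, is as in \cite{LS}.
Our contribution is to do the counting on the lattice of periods, where the oscillation
of the coefficients is invisible.

Section 2 contains the proof of Theorem \ref{thm-diff}. Section 3 derives the consequences of
\eqref{pinch} just described, and Section 4 completes the proofs of Theorems \ref{thm-count}
and \ref{main}. In Sections 2 and 3 the letter $C$ stands for constants depending only on
$d$ and $\lambda$.

\section{\bf Differences of solutions}

We recall the standard interior estimates; see \cite[Chapter 8]{GT}.
If $\Div(A\nabla v)=0$ in $B(x,2r)$ and $A$ satisfies \eqref{ell}, then
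\begin{equation}\label{interior}
\sup_{B(x,r)}|v|+r^\alpha[v]_{C^{\alpha}(B(x,r))}
+r\Big(\fint_{B(x,r)}|\nabla v|^2\Big)^{1/2}
\le C\Big(\fint_{B(x,2r)}|v|^2\Big)^{1/2}
\end{equation}
for some $\alpha=\alpha(d,\lambda)\in(0,1)$. If moreover $v\ge0$ in $B(x,2r)$, then
\begin{equation}\label{harnack}
\sup_{B(x,r)}v\le C\,v(x).
\end{equation}
No smoothness of $A$ is involved, so both hold for $\mathcal{L}_\e$ uniformly in $\e$.

\begin{lemma}\label{lem-diff}
Let $A$ satisfy \eqref{ell} and \eqref{per}, and let $\mathcal{L}_\e(v)=0$ in $B(x,r)$.
If $z\in\Z^d$ and $\e|z|\le r/4$, then
\begin{equation}\label{diff-est}
\big|\e^{-1}D_{\e z}v(x)\big|\le\frac{C|z|}{r}\sup_{B(x,r)}|v|.
\end{equation}
\end{lemma}

\begin{proof}
By periodicity, $D_{\e z}v$ is a solution in $B(x,r/4)$. Applying \eqref{interior} first to
$D_{\e z}v$ and then to $v$, we get
\begin{align*}
|D_{\e z}v(x)|&\le C\Big(\fint_{B(x,r/4)}|D_{\e z}v|^2\Big)^{1/2}\\
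&\le C\e|z|\Big(\fint_{B(x,r/2)}|\nabla v|^2\Big)^{1/2}
\le\frac{C\e|z|}{r}\sup_{B(x,r)}|v|.\qedhere
\end{align*}
\end{proof}

Fix $A_n$ and $\e_n\to0$ as in Theorem \ref{thm-diff}. We write $v_n\rightsquigarrow v$ if,
for each $s<2$, the function $v_n$ solves $\Div(A_n(x/\e_n)\nabla v_n)=0$ in $B_s$ for all
large $n$, and $v_n\to v$ uniformly in $B_s$.

\begin{lemma}\label{lem-limit}
If $v_n\rightsquigarrow v$, then $v$ is real analytic in $B_2$, and
\begin{equation}\label{diff-conv}
\e_n^{-k}D^k_{\e_nz}v_n\rightsquigarrow(z\cdot\nabla)^kv
\qquad\text{for all }z\in\Z^d,\ k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Put $g_n=\e_n^{-1}D_{\e_nz}v_n$. On each $B_s$ with $s<2$, and for large $n$, these functions
are solutions by periodicity and are uniformly bounded by Lemma \ref{lem-diff}.
By \eqref{interior} they are locally equicontinuous. Also, for $\varphi\in C_0^\infty(B_2)$,
$$
\int g_n\varphi\,dx=\int v_n\,\e_n^{-1}D_{-\e_nz}\varphi\,dx
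\longrightarrow-\int v\,(z\cdot\nabla\varphi)\,dx.
$$
By the Arzel\`a--Ascoli theorem, the distribution $z\cdot\nabla v$ is therefore a continuous
function and $g_n\rightsquigarrow z\cdot\nabla v$. Repeating this step proves \eqref{diff-conv}.
It also shows that $v$ is smooth and that each partial derivative $g$ of $v$, of any order,
is a limit in the sense of $\rightsquigarrow$.

We may thus pass to the limit in \eqref{diff-est}, with $z=e_j$, to obtain
$$
|\partial_jg(x)|\le\frac Cr\sup_{B(x,r)}|g|\qquad\text{if }\overline{B(x,r)}\subset B_2.
$$
For a multi-index $\beta$ of length $\ell\ge1$, use this $\ell$ times with radius $r/\ell$:
$$
|\partial^\beta v(x)|\le\Big(\frac{C\ell}{r}\Big)^{\ell}\sup_{B(x,r)}|v|
\le\ell!\,\Big(\frac{Ce}{r}\Big)^{\ell}\sup_{B(x,r)}|v|.
$$
Hence $v$ is real analytic.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-diff}]
By Lemma \ref{lem-limit}, $u$ is analytic. Since $u\not\equiv0$, it vanishes at $x_0$ to a
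finite order $k\ge1$, and $P(\xi)=(\xi\cdot\nabla)^ku(x_0)$ is a nonzero polynomial in $\xi$.
Then
$$
\det(z_1,\dots,z_d)\,P(z_1)\cdots P(z_d)
$$
is a nonzero polynomial in $d^2$ variables, so it is nonzero for some $z_1,\dots,z_d\in\Z^d$.
Set $a_i=\frac23P(z_i)$. The continuous functions $a_i^{-1}(z_i\cdot\nabla)^ku$ equal $3/2$ at
$x_0$, so they take values in $[5/4,7/4]$ on some ball $\overline{B(x_0,\rho)}\subset B_2$.
Now \eqref{pinch-n} follows from \eqref{diff-conv}.
\end{proof}

\section{\bf Sign changes and doubling conditions}

In this section $w$ is a solution in $B_{2L}$ satisfying \eqref{pinch}; of the conditions on
$A$, only \eqref{ell} is used. Let $Q(y,r)=y+[-r,r]^d$, and note that
$B(y,r)\subset Q(y,r)\subset B(y,dr)$. The discrete substitute for the nodal set is
$$
\Gamma=\big\{p\in\Z^d\cap B_{2L}:\ w(p)>0\ge w(q)
\text{ for some }q\in\Z^d\cap B_{2L},\ |p-q|=1\big\}.
$$

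\begin{lemma}\label{lem-rolle}
The set $\Gamma$ has at most $dk(4L+1)^{d-1}$ points.
\end{lemma}

\begin{proof}
For a finite real sequence $f$, call $j$ a \emph{switch} if exactly one of $f(j)$, $f(j+1)$ is
positive, and let $s(f)$ be the number of switches. At successive switches the differences
$Df(j)=f(j+1)-f(j)$ are nonzero and alternate in sign. Hence $s(f)\le s(Df)+1$, and so
$s(f)\le s(D^kf)+k$.

Let $f$ list the values of $w$ at the consecutive lattice points of $B_{2L}$ on a line parallel
to $e_i$. By \eqref{pinch}, $s(D^kf)=0$, so $s(f)\le k$. For each $i$ there are at most
$(4L+1)^{d-1}$ such lines, and every point of $\Gamma$ is the positive end of a switch on one
of them.
\end{proof}

\begin{lemma}\label{lem-double}
There is $K=K(d,k)$ such that, if $r$ is a positive integer multiple of $dk$ and
$B(y,4dr)\subset B_{2L}$, then
\begin{equation}\label{double}
0<\sup_{B(y,4r)}|w|\le K\sup_{B(y,r)}|w|.
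\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because $D^k_{e_1}w(y)\ne0$. For the second, write $r=dkm$.
Since $D_{me_i}f(x)=\sum_{j=0}^{m-1}D_{e_i}f(x+je_i)$, the number $D^k_{me_i}w(x)$ is a sum of
$m^k$ values of $D^k_{e_i}w$. So for $h=\pm me_i$, \eqref{pinch} gives
$$
m^k|b_i|\le|D^k_hw(x)|\le2m^k|b_i|\qquad\text{if }x,\ x+kh\in B_{2L}.
$$
In particular, $|D_h^kw(x)|\le2|D_h^kw(x+h)|$ if $x$ and $x+(k+1)h$ lie in $B_{2L}$.
Expanding both sides by the binomial formula and isolating $w(x)$, we find
\begin{equation}\label{extrapolate}
|w(x)|\le3\cdot2^k\max_{1\le j\le k+1}|w(x+jh)|.
\end{equation}

Take a closed box with sides parallel to the axes and of length at least $(k+1)m$, and move one
face outward by $m$, staying inside $B_{2L}$. If $x$ is a new point and $h$ is $m$ times the
inward normal of that face, then $x+h,\dots,x+(k+1)h$ belong to the old box.
By \eqref{extrapolate}, the move increases the maximum of $|w|$ by a factor of at most
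$3\cdot2^k$. Fewer than $8d^2k$ moves lead from $Q(y,km)\subset B(y,r)$ to
$Q(y,4dkm)\supset B(y,4r)$. Thus \eqref{double} holds with $K=(3\cdot2^k)^{8d^2k}$.
\end{proof}

\begin{lemma}\label{lem-cover}
There is a positive integer multiple $R$ of $dk$, depending only on $d$, $\lambda$ and $k$,
such that for $L\ge2R$,
\begin{equation}\label{cover}
Z(w)\cap B_L\subset\bigcup_{p\in\Gamma}B(p,R).
\end{equation}
\end{lemma}

\begin{proof}
Put $R=2dr$, where $r$ is a positive multiple of $dk$ to be chosen. Let $y\in Z(w)\cap B_L$,
so that $B(y,4dr)\subset B_{2L}$, and suppose that $Q(y,2r)$ contains no point of $\Gamma$.
Any two lattice points of this cube are joined by unit steps within the cube. Hence $w$ is
positive at all of them or at none of them. In either case one of the functions $v=\pm w$ is
nonnegative on $\Z^d\cap Q(y,2r)$.

Let $S=\sup_{B(y,4r)}|w|$. Each point of $B(y,2r)$ is within distance $\sqrt d$ of a lattice
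point of the same ball, so the H\"older estimate in \eqref{interior} gives
$$
v\ge-\eta\quad\text{in }B(y,2r),\qquad\text{where }\eta=Cr^{-\alpha}S.
$$
Since $v(y)=0$, Harnack's inequality \eqref{harnack} yields $0\le v+\eta\le C\eta$ in $B(y,r)$.
By Lemma \ref{lem-double},
$$
0<S\le K\sup_{B(y,r)}|v|\le CKr^{-\alpha}S.
$$
As $C$ and $K$ do not depend on $r$, we can fix $r=r(d,\lambda,k)$ with $CKr^{-\alpha}<1$,
and this is a contradiction. So there is a point $p\in\Gamma\cap Q(y,2r)$, and $|y-p|<R$.
\end{proof}

\section{\bf Measure estimates of nodal sets}

The Lipschitz condition enters only through the following classical estimate for a fixed
operator, due to Han and Lin \cite{HL} (see also \cite{HS,GL}). Its constant depends on the
Lipschitz constant of the coefficients, so it gives no uniform bound for $\mathcal{L}_\e$ as
$\e\to0$.

\begin{thm}[Han--Lin]\label{thm-HL}
Let $A$ satisfy \eqref{ell} and \eqref{lip}. If $v\in H^1(B_2)$ is a nonzero weak solution of
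$\Div(A\nabla v)=0$ in $B_2$ with $\fint_{B_2}|v|^2\le N_0\fint_{B_1}|v|^2$, then
$$
\Hd\big(Z(v)\cap B_1\big)\le C(d,\lambda,M,N_0).
$$
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{thm-count}]
Take $R$ from Lemma \ref{lem-cover} and put $L_0=5dR$. If a ball $B(p,R)$ in \eqref{cover}
meets $B_L$, then $B(p,4dR)\subset B_{2L}$. By Lemma \ref{lem-double} and \eqref{interior},
$$
0<\fint_{B(p,4R)}|w|^2\le K^2\sup_{B(p,R)}|w|^2\le CK^2\fint_{B(p,2R)}|w|^2.
$$
We apply Theorem \ref{thm-HL} to $v(x)=w(p+2Rx)$, whose coefficient matrix has Lipschitz
constant at most $2RM$, and obtain
$$
\Hd\big(Z(w)\cap B(p,R)\big)\le C(d,\lambda,M,k).
$$
By Lemma \ref{lem-rolle} there are at most $dk(4L+1)^{d-1}$ such balls.
Summing over them gives \eqref{count}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that the theorem fails for some $d$, $\lambda$, $M$ and $N$. Then there are $A_n$, $\e_n$
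and $u_n$ satisfying its hypotheses with
\begin{equation}\label{blow}
\Hd\big(Z(u_n)\cap B_1\big)\to\infty.
\end{equation}
Normalize $\fint_{B_2}|u_n|^2=1$, so that $\fint_{B_1}|u_n|^2\ge\lambda^{d/2}/N$ by \eqref{hyp}.
The matrix $A_n(x/\e_n)$ has Lipschitz constant at most $M/\e_n$, so \eqref{blow} and
Theorem \ref{thm-HL} force $\e_n\to0$. By \eqref{interior}, after passing to a subsequence,
$u_n$ converges locally uniformly in $B_2$ to a function $u$. The lower bound on $B_1$ shows
that $u\not\equiv0$.

We claim that each $x_0\in B_2$ has a neighborhood $U$ with
\begin{equation}\label{local}
\limsup_{n\to\infty}\Hd\big(Z(u_n)\cap U\big)<\infty.
\end{equation}
Finitely many such neighborhoods cover $\overline{B_1}$, so the claim contradicts \eqref{blow}.

If $u(x_0)\ne0$, then $u_n$ has no zeros in a fixed neighborhood of $x_0$ for large $n$.
If $u(x_0)=0$, take $k$, $z_i$, $a_i$ and $\rho$ from Theorem \ref{thm-diff}. Let $T$ be the
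invertible matrix with columns $z_1,\dots,z_d$, and set
$$
w_n(y)=u_n(x_0+\e_nTy),\qquad L_n=\frac{\rho}{2\|T\|\e_n}.
$$
Then $\Div(\widetilde A_n\nabla w_n)=0$ in $B_{2L_n}$, where
$$
\widetilde A_n(y)=\|T^{-1}\|^{-2}\,T^{-1}A_n(x_0/\e_n+Ty)\,(T^{-1})^{t}.
$$
This matrix is symmetric and satisfies \eqref{ell} and \eqref{lip} with the constants
$\lambda\|T\|^{-2}\|T^{-1}\|^{-2}$ and $M\|T\|$, which do not depend on $n$.
For large $n$, \eqref{pinch-n} says that $w_n$ satisfies \eqref{pinch} with $b_i=a_i\e_n^k$.
Since $L_n\to\infty$, Theorem \ref{thm-count} gives
$\Hd(Z(w_n)\cap B_{L_n})\le C_0L_n^{d-1}$ for large $n$, with $C_0$ independent of $n$.

The map $y\mapsto x_0+\e_nTy$ has Lipschitz constant $\e_n\|T\|$ and takes $B_{L_n}$ onto the
fixed ellipsoid $U=x_0+T\big(B_{\rho/(2\|T\|)}\big)$. Therefore, for large $n$,
$$
\Hd\big(Z(u_n)\cap U\big)\le C_0\big(\e_n\|T\|L_n\big)^{d-1}=C_0(\rho/2)^{d-1}.
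$$
This proves \eqref{local}, and with it the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
S.~Armstrong, T.~Kuusi, and C.~Smart,
\emph{Large-scale analyticity and unique continuation for periodic elliptic equations},
Comm. Pure Appl. Math. \textbf{76} (2023); arXiv:2005.01199.

\bibitem{Bar}
C.~B\"ar,
\emph{Zero sets of solutions to semilinear elliptic systems of first order},
Invent. Math. \textbf{138} (1999), 183--202.

\bibitem{BBH}
T.~Beck, S.~T. Becker-Kahn, and B.~Hanin,
\emph{Nodal sets of smooth functions with finite vanishing order and $p$-sweepouts},
Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1604.04307.

\bibitem{Chen}
X.~Chen,
\emph{Singular sets and doubling properties in parabolic homogenization},
preprint (2026), arXiv:2609.38952.

\bibitem{GL}
N.~Garofalo and F.~Lin,
\emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation},
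Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{HL}
Q.~Han and F.~Lin,
\emph{On the geometric measure of nodal sets of solutions},
J. Partial Differential Equations \textbf{7} (1994), 111--131.

\bibitem{HS}
R.~Hardt and L.~Simon,
\emph{Nodal sets for solutions of elliptic equations},
J. Differential Geom. \textbf{30} (1989), 505--522.

\bibitem{KZZ}
C.~E. Kenig, J.~Zhu, and J.~Zhuge,
\emph{Doubling inequalities and nodal sets in periodic elliptic homogenization},
Comm. Partial Differential Equations \textbf{47} (2022); arXiv:2101.04841.

\bibitem{LS}
F.~Lin and Z.~Shen,
\emph{Nodal sets and doubling conditions in elliptic homogenization},
Acta Math. Sin. (Engl. Ser.) \textbf{35} (2019); arXiv:1805.09475.

\bibitem{LS2}
F.~Lin and Z.~Shen,
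\emph{Critical sets of solutions of elliptic equations in periodic homogenization},
Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2203.13393.

\bibitem{LM}
A.~Logunov and E.~Malinnikova,
\emph{Nodal sets of Laplace eigenfunctions: estimates of the Hausdorff measure in dimensions
two and three}, 50 Years with Hardy Spaces, Oper. Theory Adv. Appl., vol.~261,
Birkh\"auser, 2018, pp.~333--344.

\bibitem{MS}
J.~Moser and M.~Struwe,
\emph{On a Liouville-type theorem for linear and nonlinear elliptic differential equations
on a torus}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{23} (1992), 1--20.

\end{thebibliography}

\end{document}
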